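\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{es}{Example}
\theoremstyle{remark}
\newtheorem{oss}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\lt}{in_\prec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Cf}{\mathcal{C}_f}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}

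\title[Knutson ideals over any domain]{Knutson ideals over any domain and determinantal ideals of block Hankel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $f$ be a polynomial with leading term $x_1\cdots x_n$ over an integral domain. We show that one explicit linear map carries every Knutson ideal of $f$ onto its initial ideal, and that this ideal is generated by squarefree monomials. This extends a theorem of Seccia and answers a question of Knutson over $\ZZ$. The same construction gives a formula for all compatibly split primes in characteristic $p$ and for all log canonical centers over $\CC$. We then prove that determinantal ideals of block Hankel matrices are Knutson ideals, that this can fail for Hankel blocks of different sizes, and that Hankel determinantal rings are strongly $F$-regular.
\end{abstract}
\maketitle

\section{Introduction}

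Let $A$ be an integral domain and let $\prec$ be a term order on $S=A[x_1,\ldots,x_n]$. Leading terms are taken together with their coefficients, and $\lt(I)$ denotes the ideal generated by the leading terms of the elements of $I$. Suppose that $\lt(f)$ is a squarefree monomial, with coefficient $1$. The following family goes back to Knutson \cite{Kn} and was named by Conca and Varbaro \cite{CV}.

\begin{defn}[\textbf{Knutson ideals}]
We write $\Cf$ for the smallest family of ideals of $S$ that contains $(f)$ and is closed under sums, under intersections, and under $I\mapsto I:J$ for arbitrary ideals $J$. Its members are the \emph{Knutson ideals} of $f$.
\end{defn}

The basic result is due to Knutson for prime fields and to Seccia in general.

\begin{thm}[{\cite[Theorem 4]{Kn}, \cite[Main Theorem 1]{Se1}}]\label{old}
If $A$ is a field, then every Knutson ideal has a squarefree initial ideal.
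\end{thm}

Koley and Varbaro \cite{KV} obtained the same conclusion from more general Frobenius splittings. These results do not provide a Gr\"obner basis. Moreover, Theorem \ref{old} reaches characteristic $0$ by discarding finitely many primes, and Knutson asks, right after \cite[Theorem 4]{Kn}, whether the initial schemes are reduced over $\ZZ$. In this paper we address both points.

\begin{oss}
Multiplying $f$ by the variables missing from $\lt(f)$ can only enlarge $\Cf$. From now on we therefore assume that $\lt(f)=x_1\cdots x_n$.
\end{oss}

Consider the formal Laurent series
$$U=\frac{x_1\cdots x_n}{f}=\sum_{k\ge0}\Big(1-\frac{f}{x_1\cdots x_n}\Big)^k .$$
For $g\in S$ write $gU=\sum_{a\in\ZZ^n}c_a(g)x^a$, and let
$$\Phi(g)=\sum_{a\in\NN^n}c_a(g)x^a$$
be the polynomial part of this series. For $a\in\ZZ^n$ put $\supp(a)=\{i:a_i>0\}$, and for $\sigma\subseteq[n]=\{1,\ldots,n\}$ put
$$Q_\sigma=\{g\in S:\ c_a(g)=0\text{ for all }a\in\ZZ^n\text{ with }\supp(a)\subseteq\sigma\}.$$

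\begin{defn}
An ideal $I\subseteq S$ is \emph{compatible} (with $f$) if the set $\Phi(I)$ is an ideal generated by squarefree monomials. The ideals $0$ and $S$ are allowed.
\end{defn}

Section 2 is devoted to the next two theorems.

\begin{mthm}\label{m1}
Let $A$ be any domain. The sets $Q_\sigma$ are prime ideals, and the compatible ideals are exactly their intersections. Every Knutson ideal is compatible, and every compatible ideal $I$ satisfies
$$\lt(I)=\Phi(I).$$
\end{mthm}

The proof does not use Theorem \ref{old}. It yields one list of $2^n$ polynomials that contains a monic Gr\"obner basis of each Knutson ideal. For $A=\ZZ$ it answers Knutson's question for monic $f$ (the polynomial $4x_1x_2+1$ shows that the leading coefficient cannot be arbitrary). It also shows that a Knutson ideal stays Knutson, with the same initial ideal, modulo \emph{every} prime (see Corollary \ref{base}).

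The family $\Cf$ can be smaller than the family of compatible ideals. The latter has the following geometric meaning.

\begin{mthm}\label{m2}
\emph{(a)} Over a perfect field of characteristic $p>0$, the $Q_\sigma$ are exactly the primes that are compatibly split by $\Tr(f^{p-1}\bullet)$.

\emph{(b)} Over $\CC$, the nonzero $Q_\sigma$ are exactly the ideals of the log canonical centers of $(\mathbb{A}^n,\dv f)$.

\emph{(c)} If $f\in\ZZ[x_1,\ldots,x_n]$, then for all but finitely many $p$ the nonzero primes in \emph{(a)} are exactly the reductions of the primes in \emph{(b)}.
\end{mthm}

In characteristic $p$, the assignment $\sigma\mapsto Q_\sigma$ is a closed formula for the poset map of \cite[Theorem 2]{Kn}. Schwede \cite{Sc} showed that log canonical centers are centers of $F$-purity; the new part of (c) is that there are no others.

Section 3 deals with determinantal ideals. Seccia proved the Knutson property for Hankel matrices \cite[Main Theorem 2]{Se1} and for generic matrices \cite{Se2}. These are the cases $k=l=1$ and $m=1$ of the following result (see Theorem \ref{block} for a ladder version).

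\begin{mthm}\label{m3}
Let $M_1,\ldots,M_m$ be generic $k\times l$ matrices, and let $H_j=(M_{u+v-1})$ be the block Hankel matrix with $j$ block rows and $m+1-j$ block columns. There is a polynomial $f$ such that, over any domain, every sum of ideals $I_{t}(H_j)$ belongs to $\Cf$. The minors generating such a sum are a Gr\"obner basis.
\end{mthm}

For blocks with one column, the radicality of these sums is \cite[Conjecture 5.1]{ES}. For the sums that define splitting loci of vector bundles on $\PP^1$, reducedness is known from \cite{LLV}. The closest Gr\"obner basis results are those of Nam \cite{Na} on extended Hankel matrices, and of Knutson \cite[\S7]{Kn} and Elek and Huang \cite{EH} on Kazhdan--Lusztig ideals. Our loci are governed by the same affine permutations as those of \cite{EH}, and over $\CC$ it may be possible to derive the Gr\"obner basis statement from that paper. The proof given here does not use flag varieties.

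We end with two complements. First, all Hankel determinantal rings are strongly $F$-regular (Corollary \ref{freg}). This answers \cite[Question 4.8]{CMSV}; the hypersurface case was recently treated in \cite{SZ}. Second, Main Theorem \ref{m3} does not extend to arbitrary matrices assembled from Hankel blocks (Proposition \ref{mosaic}).

\section{Knutson ideals over any domain}

Choose $\mu\in\ZZ_{>0}^n$ such that $x_1\cdots x_n$ has strictly larger $\mu$-weight than the other terms of $f$. We compute in the ring of series $\sum_{a\in\ZZ^n}c_ax^a$ that have only finitely many terms of weight above any given bound. The series $U$ lies in this ring, and each $\Phi(g)$ is a polynomial.

Extend $\prec$ to Laurent monomials. Every term of $U-1$ is smaller than $1$, so $\Phi$ preserves leading terms. Hence $\Phi$ is an $A$-linear automorphism of $S$, and the polynomials
$$\theta_a=\Phi^{-1}(x^a)\qquad(a\in\NN^n)$$
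form a basis of $S$, with
$$\lt(\theta_a)=x^a,\qquad g=\sum_{a\in\NN^n}c_a(g)\,\theta_a .$$
The coefficients of $U$ and of the $\theta_a$ lie in the subring generated by the coefficients of $f$. The formation of $U$, $\Phi$ and $\theta_a$ commutes with every ring homomorphism $A\to A'$.

Set $\pp_\sigma=(x_i:i\notin\sigma)$.

\begin{lem}\label{formal}
\emph{(i)} $Q_\sigma$ is a proper ideal. An ideal $I$ lies in $Q_\sigma$ if and only if $\Phi(I)\subseteq\pp_\sigma$.

\emph{(ii)} The ideal $(f)$ is compatible, and so are sums and intersections of compatible ideals.

\emph{(iii)} If $I$ is compatible, then $\lt(I)=\Phi(I)$, and $I$ is the intersection of the $Q_\sigma$ containing it.
\end{lem}

\begin{proof}
(i) We have $c_a(x^bg)=c_{a-b}(g)$ and $c_0(1)=1$, so $Q_\sigma$ is a proper ideal. Clearly $\Phi(Q_\sigma)\subseteq\pp_\sigma$. Conversely, suppose $\Phi(I)\subseteq\pp_\sigma$, and take $g\in I$ and $a$ with $\supp(a)\subseteq\sigma$. If $a^+$ and $a^-$ are the positive and negative parts of $a$, then $c_a(g)=c_{a^+}(x^{a^-}g)=0$.

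(ii) We have $\Phi(fg)=x_1\cdots x_ng$, and $\Phi$ is a linear bijection.

(iii) The first claim holds because $\Phi$ preserves leading terms. Write $\Phi(I)=\bigcap\pp_\sigma$ and let $I'=\bigcap Q_\sigma$, over the same sets $\sigma$. By (i) we have $I\subseteq I'$ and $\Phi(I')\subseteq\Phi(I)$. So $I=I'$.
\end{proof}

We will use repeatedly the following restatement of the definition. An ideal $I$ is compatible if and only if
\begin{equation}\label{crit}
g\in I,\quad a,b\in\NN^n,\quad c_a(g)\neq0,\quad \supp(a)\subseteq\supp(b)\quad\Longrightarrow\quad\theta_b\in I .
\end{equation}

\subsection{Perfect fields of characteristic $p>0$}
Let $A$ be such a field. On series we have the Cartier operator
$$C\Big(\sum c_ax^a\Big)=\sum c_{pa}^{1/p}x^a,$$
which satisfies $C(G^pG')=G\,C(G')$. Applying it to the expansion of a rational function at a vertex of the Newton polytope is a known technique; see for instance \cite{BV}.

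The trace map is defined by $x_1\cdots x_n\Tr(g)=C(x_1\cdots x_ng)$. For $\varphi(g)=\Tr(f^{p-1}g)$ we get $\varphi(g)U=C(x_1\cdots x_nf^{p-1}g/f^p)=C(gU)$, that is,
\begin{equation}\label{cartier}
c_a(\varphi(g))^p=c_{pa}(g).
\end{equation}
In particular the polynomial $\varphi(1)$ has leading term $1$. Thus $\varphi(1)=1$, and $\varphi$ is a Frobenius splitting. An ideal $I$ is \emph{compatibly split} if $\varphi(I)\subseteq I$. Such an ideal is radical, and its minimal primes are compatibly split too \cite[\S1]{Kn}.

\begin{prop}\label{charp}
Over a perfect field of characteristic $p$, an ideal is compatible if and only if it is compatibly split. Each $Q_\sigma$ is a compatible prime ideal.
\end{prop}

\begin{proof}
By (\ref{cartier}) each $Q_\sigma$ is compatibly split. By Lemma \ref{formal}(iii), so is every compatible ideal.

Conversely, let $\varphi(I)\subseteq I$. We prove (\ref{crit}) by induction on $\mu\cdot b$. The series $gU$ has finitely many exponents of weight at least $\mu\cdot a$. Choose $q=p^e$ so large that $a$ is the only one of them congruent to $a$ modulo $q$, and that $qb-a\in\NN^n$. The latter is possible since $\supp(a)\subseteq\supp(b)$. Put
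$$g'=\varphi^e(x^{qb-a}g)\in I .$$
By (\ref{cartier}), $c_{b'}(g')^q=c_{a+q(b'-b)}(g)$ for all $b'\in\NN^n$. Therefore $c_b(g')\ne0$, and every other $b'$ with $c_{b'}(g')\neq0$ has $\mu\cdot b'<\mu\cdot b$. For these $b'$ the inductive hypothesis, applied to $g'$, gives $\theta_{b'}\in I$. Since $g'=\sum c_{b'}(g')\theta_{b'}$, we obtain $\theta_b\in I$.

Finally, let $P_1,\ldots,P_r$ be the minimal primes of $Q_\sigma$. They are compatible, and $\bigcap\Phi(P_j)=\Phi(Q_\sigma)\subseteq\pp_\sigma$. So one of the ideals $\Phi(P_j)$ lies in $\pp_\sigma$. Then $P_j\subseteq Q_\sigma$, and $Q_\sigma=P_j$ is prime.
\end{proof}

By Lemma \ref{formal}(iii) every compatible prime is one of the $Q_\sigma$. This proves Main Theorem \ref{m2}(a).

\subsection{Arbitrary domains}
A nonzero element of a domain that is finitely generated over $\ZZ$ stays nonzero modulo some maximal ideal, and the residue field is finite. This fact is enough to transfer Proposition \ref{charp}.

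\begin{proof}[Proof of Main Theorem \ref{m1}]
We first show that $Q_\sigma$ is prime. Suppose that $gh\in Q_\sigma$ and $c_a(g)c_{a'}(h)\neq0$, with $\supp(a),\supp(a')\subseteq\sigma$. Let $A_0\subseteq A$ be the subring generated by the coefficients of $f,g,h$. Reduce modulo a maximal ideal of $A_0$ not containing $c_a(g)c_{a'}(h)$. The ideal $Q_\sigma$ attached to $\bar f$ then contains $\bar g\bar h$, but neither $\bar g$ nor $\bar h$. This contradicts Proposition \ref{charp}.

Next suppose that (\ref{crit}) fails for $Q_\sigma$. Then there are $g\in Q_\sigma$, $a,b\in\NN^n$ with $\supp(a)\subseteq\supp(b)$, and $a'\in\ZZ^n$ with $\supp(a')\subseteq\sigma$, such that $c_a(g)c_{a'}(\theta_b)\ne0$. The same kind of reduction makes (\ref{crit}) fail for $Q_\sigma$ over a finite field, again a contradiction. So $Q_\sigma$ is compatible.

By Lemma \ref{formal}, the compatible ideals are now exactly the intersections of the primes $Q_\sigma$, and they satisfy $\lt(I)=\Phi(I)$. If $I$ is such an intersection, then $I:J$ is obtained by omitting the primes that contain $J$. Hence the compatible ideals are closed under all three operations that define $\Cf$, and they include $(f)$.
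\end{proof}

\begin{cor}\label{base}
Let $I$ be a compatible ideal, for instance a Knutson ideal.

\emph{(a)} The $\theta_a$ with $a\in\{0,1\}^n$ that lie in $I$ are a monic Gr\"obner basis of $I$. In particular $S/I$ is free over $A$, and $I$ is defined over the subring generated by the coefficients of $f$.

\emph{(b)} The ideal $\lt(I)$ is the same for all term orders with $\lt(f)=x_1\cdots x_n$.

\emph{(c)} If $I$ is prime, it stays prime over every domain containing $A$.

\emph{(d)} Let $A\to A'$ be any homomorphism of domains, let $f'$ be the image of $f$, and let $I'$ be the extension of $I$. Then $I'$ is compatible with $f'$, and $\lt(I')$ has the same monomial generators as $\lt(I)$. If $I\in\Cf$, then $I'\in\mathcal{C}_{f'}$.
\end{cor}

\begin{proof}
The ideal $I$ is the $A$-span of the $\theta_a$ with $x^a\in\Phi(I)$, and $\Phi$ depends only on $f$. This gives (a), (b) and the first assertion of (d). Whether $\theta_a$ lies in $Q_\sigma$ does not change when $A$ is enlarged, which gives (c).

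It follows that extension to $A'$ commutes with sums and intersections of compatible ideals. It remains to treat colons. Assume $I'\in\mathcal{C}_{f'}$ and put $I_1=I:J$. Let $I_2$ be the intersection of the minimal primes of $I$ that contain $J$, so that $I=I_1\cap I_2$.

Let $\sigma$ be maximal with $\lt(I_1)\subseteq\pp_\sigma$. Then $Q_\sigma$ contains a minimal prime $P$ of $I_1$, and $\pp_\sigma$ is minimal over $\lt(P)$. Compute dimensions over an algebraically closed field containing $A$. The initial ideal of a prime is equidimensional \cite[Theorem 1]{KS}, so $\dim V(P)=|\sigma|\le\dim V(Q_\sigma)$. Hence $Q_\sigma=P$, and $I_2\not\subseteq Q_\sigma$.

By Lemma \ref{formal}(i), $I_2'$ is not contained in the corresponding prime of $f'$ either. As $\sigma$ varies, these primes intersect in $I_1'$. Thus $I_1'=I_1':I_2'=I':I_2'\in\mathcal{C}_{f'}$.
\end{proof}

\subsection{Fields of characteristic $0$}
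We now take $A=\CC$. For a prime divisor $E$ on a smooth birational model of $\mathbb{A}^n$, let $k_E$ be the order of $dx=dx_1\wedge\cdots\wedge dx_n$ along $E$. The pair $(\mathbb{A}^n,\dv f)$ is \emph{log canonical} if $\ord_E(f)\le k_E+1$ for all $E$. Its \emph{log canonical centers} are the centers of the $E$ for which equality holds, and there are finitely many of them. Our pair is log canonical by \cite{HW}, since its reductions to finite fields are $F$-pure.

To show that each nonzero $Q_\sigma$ defines a log canonical center, we replace the Frobenius splitting by differential operators. We need the Bernstein--Sato polynomial of an ideal. Below, $R=S_h$ for some $h\ne0$, and $D$ is the ring of differential operators on $R$.

\begin{prop}[{\cite[Theorem 2 and \S2.10]{BMS}}]\label{bms}
Let $f,g\in R$ be nonzero elements generating a proper ideal. There is a nonzero polynomial $b$, whose roots are rational and at most $-\lct(f,g)$, such that
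$$b(s_1+s_2)f^{s_1}g^{s_2}\in\sum_{j\in\ZZ}D[s_1,s_2]\,f^{s_1+j}g^{s_2+1-j}.$$
\end{prop}

\begin{lem}\label{dmod}
Suppose that $0\neq g_0\in R$ vanishes identically on no log canonical center of $(\Spec R,\dv f)$. Then $1/f\in D\cdot(g_0/f)+R$.
\end{lem}

\begin{proof}
Iterating Bernstein's functional equation for $f$, we find integers $k_0,N\ge1$ such that, for each $k\ge k_0$, we have $f^{-k}=P_kf^{-k_0}$ with $P_k\in D$ of order at most $N(k-k_0)$. Put $g=g_0^N$. If $(f,g)=R$ the claim is clear, so assume otherwise.

If $\ord_E(f)=k_E+1$ then $\ord_E(g)=0$. Hence $\min(\ord_Ef,\ord_Eg)<k_E+1$ for every $E$ over $\Spec R$, and so $\lct(f,g)>1$. Thus the polynomial $b$ of Proposition \ref{bms} has no root $\ge-1$.

We work in the $D[s]$-module $R_{fg}[s]g^s/R_g[s]g^s$. It carries the $D$-linear bijection $T(r(s)g^s)=r(s+1)g^{s+1}$, which satisfies $Ts=(s+1)T$. Put $u_k=f^{-k}g^{s+k}$. Then $Tu_k=gu_k$, and $u_k=0$ for $k\le0$. The submodules
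$$M=\sum_{k\ge1}D[s]u_k,\qquad M_1=D[s]u_1$$
are therefore $T$-stable.

For $k\ge k_0$ the operator $g^{s+k}P_k\,g^{-s-k_0}$ lies in $D[s]$, by the bound on the order of $P_k$. It sends $u_{k_0}$ to $u_k$. So $M$ is finitely generated over the Noetherian ring $D[s]$.

Substituting $(s_1,s_2)=(-k,s+k)$ in Proposition \ref{bms} gives $b(s)u_k\in\sum_jD[s]Tu_{k-j}$. Hence $b(s)M\subseteq TM$, and
$$B_j(s)M\subseteq T^jM,\qquad\text{where }B_j(s)=b(s)b(s+1)\cdots b(s+j-1).$$
The submodules $K_j=\{y\in M:T^jy\in TM_1\}$ increase with $j$, so $K_j=K_{j+1}$ for some $j$. Write $B_j(s)u_1=T^jy$ with $y\in M$. Then $y\in K_{j+1}=K_j$, which means that $B_j(s)u_1\in TM_1=D[s]gu_1$.

Setting $s=-1$, we find $P\in D$ and $r\in R_g$ with
$$B_j(-1)\cdot\frac1f=P\Big(\frac gf\Big)+r,\qquad B_j(-1)\ne0 .$$
This equation shows that $r\in R_f$ as well. The components of $\dv f$ are log canonical centers, so $f$ and $g$ are coprime in $R$. Hence $r\in R_f\cap R_g=R$.
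\end{proof}

\begin{proof}[Proof of Main Theorem \ref{m2}(b) and (c)]
Let $P$ be the ideal of the center of a divisor $E$ with $\ord_E(f)=k_E+1$. Then $g\in P$ if and only if $g\,dx/f$ is regular at the generic point of $E$. To check (\ref{crit}) for given $g,a,b$, spread out $f$, $g$, $P$ and $E$ over a finitely generated subring $A_0\subseteq\CC$. After localizing $A_0$ we may assume that $c_a(g)$ is a unit, that the model $P_0$ of $P$ has $A_0[x]/P_0$ free over $A_0$, and that the above description of $P$ holds modulo every maximal ideal $\mm$ of $A_0$.

Modulo $\mm$, the Cartier operator on top forms sends $g'dx/f$ to $\varphi(g')dx/f$, and it preserves regularity along $E$. So $P_0$ is compatibly split modulo $\mm$, as in \cite{Sc}. By Proposition \ref{charp}, the class of $\theta_b$ in the free module $A_0[x]/P_0$ vanishes modulo every $\mm$, so it is zero. Thus $P$ is a compatible prime, and hence one of the $Q_\sigma$.

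Conversely, let $Q=Q_\sigma\neq0$, so that $\sigma\ne[n]$. Let $W$ be the space of series in which every term $x^a$ has $a_i\ge0$ for some $i\notin\sigma$. It contains $S$, and it is stable under all $x_j$ and all $\partial/\partial x_j$. By the definition of $Q_\sigma$,
$$g\in Q\iff g/f\in W .$$
Suppose that $Q$ is not among the ideals $P_1,\ldots,P_r$ of the log canonical centers. Choose $h\notin Q$ lying in every $P_i\not\subseteq Q$. By prime avoidance, choose $0\ne g_0\in Q$ lying in no $P_i\subseteq Q$. Apply Lemma \ref{dmod} to $R=S_h$ and clear denominators. We get
$$h^k/f=P(g_0/f)+r,$$
with $r\in S$ and $P$ a differential operator with polynomial coefficients. The right-hand side lies in $W$. So $h^k\in Q$, a contradiction. This proves (b).

For (c), recall that $Q_\sigma$ is generated by the $\theta_a$ with $a\in\{0,1\}^n$ that it contains. If $\theta_a\in Q_\sigma$ over $\ZZ$, the same holds modulo every $p$. If not, this is witnessed by a nonzero integer $c_{a'}(\theta_a)$. There are finitely many pairs $(a,\sigma)$, so only finitely many primes have to be excluded.
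\end{proof}

\begin{es}
Let $f=x_1x_2x_3x_4+x_2^3+x_3^3+x_4^3$ over $\ZZ$, with the lexicographic order. Since $f$ is irreducible, $\Cf=\{(f),S\}$. All terms of $U$ have total degree $0$ in $x_2,x_3,x_4$, so these variables lie in $Q_\emptyset$. On the other hand $\theta_{(1,0,0,0)}=x_1$, and $x_1U$ contains the term $-6x_1^{-2}$. Hence $Q_\emptyset=(x_2,x_3,x_4)$, a compatible ideal outside $\Cf$. Modulo $2$ the ideal $(x_1,\ldots,x_4)$ is compatibly split as well. So exceptional primes do occur in Main Theorem \ref{m2}(c).
\end{es}

\section{Determinantal ideals of block Hankel matrices}

Fix $k,l\ge1$ and put $N=k+l$. We use matrix coordinates on $\ZZ^2$, ordered componentwise. The \emph{cell} $(i,j)$ is the unit square with southeast vertex $(i,j)$, and it lies on the \emph{diagonal} $j-i$. A \emph{border} is a sequence of lattice points $(\alpha_d)_{d\in\ZZ}$, with $\alpha_d$ on the diagonal $d$, such that
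$$\alpha_{d+1}-\alpha_d\in\{(-1,0),(0,1)\},\qquad\alpha_{d+N}=\alpha_d+(-k,l).$$
No point of a border is strictly southeast of another.

Fix borders $\alpha$ and $\beta$ with $\alpha_d\le\beta_d$ for all $d$. Fill the cells between them with variables, using one variable for each orbit of the translation by $(-k,l)$. Let $S$ be the polynomial ring in these variables over a domain $A$. If $\alpha_a\le\beta_b$, the rectangle with corners $\alpha_a$ and $\beta_b$ lies between the borders. We write $X(a,b)$ for the matrix that it contains. Put
$$f=\prod_{d=1}^{N}\det X(d,d).$$

Give the cell $(i,j)$ the weight $(li+kj)^2$, which is constant on orbits, and refine this to a term order $\prec$. By the rearrangement inequality, the leading term of every minor of every $X(a,b)$ is the product of its diagonal entries. This product is squarefree, because no cell is strictly southeast of another cell in its orbit. Each orbit meets the diagonals $1,\ldots,N$ exactly once, so $\lt(f)$ is the product of all the variables.

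\begin{thm}\label{block}
If $\alpha_a\le\beta_b$ and $X(a,b)$ has size $r\times s$, then $I_t(X(a,b))\in\Cf$ for $1\le t\le\min(r,s)$. The $t$-minors are a Gr\"obner basis of this ideal.
\end{thm}

To deduce Main Theorem \ref{m3}, take the region to be the union of the translates of the $k\times ml$ matrix $(M_1|\cdots|M_m)$. Every $H_j$ is then of the form $X(a,b)$. The claim on Gr\"obner bases of sums follows from $\Phi(I+J)=\Phi(I)+\Phi(J)$.

The proof of Theorem \ref{block} needs a combinatorial lemma. Let $\sigma$ be a set of variables. A \emph{$\sigma$-chain} is a sequence of cells with entries in $\sigma$ that increases strictly in both coordinates. Let $\nu_\sigma(a,b)$ be the number of columns of $X(a,b)$ minus the largest length of a $\sigma$-chain in it. The argument below uses Demazure products, as in the theory of subword complexes \cite{KM} and in Tiskin's work on longest common subsequences \cite{Ti}.

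\begin{lem}\label{comb}
Let $\alpha_a\le\beta_b$, $c\ge2$ and $c>b-a$. If $\sigma$ is maximal among the sets with $\nu_\sigma(a,b)\ge c$, then $\nu_\sigma(a+1,b-1)=c-2$.
\end{lem}

\begin{proof}
We first attach an affine permutation to an arbitrary set $\sigma$. For $a'\in\ZZ$ and a lattice point $P$ between the borders, write $P-\alpha_{a'}=(r,s)$. The integers $r$ and $s$ are not both negative. Define
$$\nu(a',P)=\begin{cases}s-\ell&\text{if }r,s\ge0,\\ s-r&\text{if }r\le0\le s,\\ 0&\text{if }s\le0\le r,\end{cases}$$
where $\ell$ is the largest length of a $\sigma$-chain between $\alpha_{a'}$ and $P$. At the four vertices of a cell with entry $y$ we have
\begin{equation}\label{rec}
\nu(a',\mathrm{SE})=\begin{cases}\nu(a',\mathrm{NW})&\text{if }y\in\sigma,\\ \min\big(\nu(a',\mathrm{NE}),\,\nu(a',\mathrm{SW})+1\big)&\text{if }y\notin\sigma.\end{cases}
\end{equation}
If $\mathrm{NW}\ge\alpha_{a'}$, this is the usual recursion for longest chains. Otherwise all four vertices fall in the second case of the definition, or all in the third, and (\ref{rec}) is immediate.

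The affine symmetric group is the Coxeter group generated by the permutations $s_d$ of $\ZZ$ that exchange $i$ and $i+1$ for all $i\equiv d \pmod N$. We have $ws_d<w$ if and only if $w(d)>w(d+1)$; see \cite[\S8.3]{BB}. Put
$$\nu_w(a',d)=\#\{i\le d:w(i)>a'\}.$$
Then $\nu(a',\alpha_d)=\max(d-a',0)=\nu_{\mathrm{id}}(a',d)$.

Move the border from $\alpha$ to $\beta$ across one orbit of cells at a time, in a fixed order. Suppose that $\nu$ is given by $\nu_w$ along the current border, and that the next orbit has entry $y$ and meets the diagonal $d$. The number $\min(\nu_w(a',d+1),\nu_w(a',d-1)+1)$ equals $\nu_w(a',d-1)+1$ if $\max(w(d),w(d+1))>a'$, and equals $\nu_w(a',d-1)$ otherwise. So by (\ref{rec}), $\nu$ is given along the new border by $w$ if $y\in\sigma$, and by the larger of $w$ and $ws_d$ if $y\notin\sigma$. At the end we obtain a permutation $w(\sigma)$ with $\nu_\sigma=\nu_{w(\sigma)}$.

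Now let $\sigma$ be as in the statement, and put $w=w(\sigma)$. The steps at which the permutation grows give a reduced word for $w$. Every $v<w$ has a reduced word that is a proper subword of it, so $v=w(\sigma')$ for some $\sigma'\supsetneq\sigma$. By maximality, $\nu_v(a,b)<c$ for all $v<w$.

The number $\nu_w(a,b)$ does not change if we replace $w$ by $ws_d$ with $d\not\equiv b$, or by $s_dw$ with $d\not\equiv a$. Hence
$$w(b-N+1)<\cdots<w(b),\qquad w^{-1}(a+1)<\cdots<w^{-1}(a+N).$$
By periodicity, $w(i)\le w(b)$ for all $i\le b$, and $w^{-1}(j)\ge w^{-1}(a+1)$ for all $j>a$.

Since $\nu_{\mathrm{id}}(a,b)<c$, we have $w\ne\mathrm{id}$, and therefore $ws_b<w$. Passing to $ws_b$ lowers $\nu_w(a,b)$ by at most one. So the set $Z=\{i\le b:w(i)>a\}$ has exactly $c$ elements. By the inequalities above, $Z$ contains $b$ and $w^{-1}(a+1)$. These are distinct, since $w(b)=a+1$ would force $Z=\{b\}$. Finally, $\nu_w(a+1,b-1)$ counts the other elements of $Z$.
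\end{proof}

\begin{proof}[Proof of Theorem \ref{block}]
If $X(a,b)$ has $s$ columns, write $I(a,b,c)$ for its ideal of $(s-c+1)$-minors, with $I_0=S$. It defines the locus where the kernel has dimension at least $c$. The diagonal terms of these minors generate a squarefree monomial ideal $J(a,b,c)$, and
$$J(a,b,c)\subseteq\pp_\sigma\iff\nu_\sigma(a,b)\ge c .$$

Put $c=s-t+1$ and $c^*=r-t+1=c-(b-a)$. We use induction on $c+c^*$. If $c=c^*=1$, then $a=b$ and the ideal is generated by a factor of $f$. Otherwise, transposing the whole picture if necessary, we may assume $c\ge2$. Set
\begin{align*}
I&=I(a,b,c),&I'&=I(a+1,b,c-1),\\
K&=I(a+1,b-1,c-1),&I''&=I(a,b-1,c-1).
\end{align*}
The theorem holds for $I'$ and $I''$ by induction. So $L=(I'+I''):K$ belongs to $\Cf$. We show that $I=L$.

The inclusion $I\subseteq L$ follows the pattern of \cite{Se1,Se2}. The matrix $X(a+1,b)$ arises from $X(a,b)$ by deleting the first column or by adding a top row. Likewise $X(a,b-1)$ arises by deleting the last column or by adding a bottom row. Evaluate at a point of $\Spec S$, and let $V$ be the kernel of $X(a,b)$. The kernels $V'$ and $V''$ of the two modified matrices are subspaces of $V$, and the kernel of $X(a+1,b-1)$ is $V'\cap V''$. If $\dim V'\ge c-1$ and $\dim V''\ge c-1$, then either $\dim V\ge c$ or $V'=V''=V$. Thus $IK$ lies in the radical of $I'+I''$. This ideal is radical by Main Theorem \ref{m1}, so $I\subseteq L$.

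Now let $\pp_\sigma$ be a minimal prime of $J(a,b,c)$. Deleting a column or adding a row lowers $\nu_\sigma$ by at most one. So $\lt(I')$ and $\lt(I'')$ lie in $\pp_\sigma$, and Lemma \ref{formal} gives $I'+I''\subseteq Q_\sigma$. By Lemma \ref{comb}, some generator of $K$ has its leading term outside $\pp_\sigma$, so $K\not\subseteq Q_\sigma$. As $Q_\sigma$ is prime, $L\subseteq Q_\sigma$, and $\lt(L)\subseteq\pp_\sigma$.

Hence $\lt(L)\subseteq J(a,b,c)$. The $t$-minors are therefore a Gr\"obner basis of $L$, and $L=I$.
\end{proof}

In characteristic $p$ all these ideals define $F$-pure rings. For Hankel matrices the splitting gives more, because it is also compatible with a suitable divisor.

\begin{cor}\label{freg}
Let $H$ be a generic Hankel matrix over a perfect field of characteristic $p>0$. Then $R=S/I_t(H)$ is strongly $F$-regular.
\end{cor}

\begin{proof}
We may assume that $t\ge2$, that $I_t(H)\ne0$, and that $H=(x_{i+j-1})$ has exactly $t$ rows \cite[Corollary 2.2]{Co}. The ring $R$ is a normal domain of dimension $2t-2$; see \cite{CMSV}. Let $\delta$ be the upper left $(t-1)$-minor, and let $P$ be the ideal of maximal minors of the first $t-1$ rows. By Theorem \ref{block} with $k=l=1$, the splitting $\varphi$ descends to $R$ and preserves the minimal primes of $PR$.

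At a point of $\Spec R$ outside $V(P)$, the last row is a combination of the others. So the sequence $(x_i)$ satisfies a linear recurrence of order $t-1$. Then all columns are combinations of the first $t-1$, and $\delta\neq0$ at this point. Hence $\delta R$ and $PR$ have the same minimal primes. By Cramer's rule, $R_\delta$ is generated by $x_1,\ldots,x_{2t-2}$ and $\delta^{-1}$. For dimension reasons it is a localization of a polynomial ring.

Take $q=p^e$ larger than the order of $\delta$ along each of its minimal primes. Extend $\varphi$ to the fraction field, and put $\psi(g)=\varphi^e(g/\delta)$ for $g\in R$. If $\pi$ is a uniformizer at one of these primes, then $\psi(g)=\pi^{-1}\varphi^e(\pi^qg/\delta)$ is regular there, because $\varphi$ preserves the prime. It is clearly regular at the other primes of height one. So $\psi(R)\subseteq R$ by normality.

Thus $\psi\colon F^e_*R\to R$ is $R$-linear, $\psi(\delta)=1$, and $R_\delta$ is regular. These conditions imply strong $F$-regularity by \cite[Theorem 3.3]{HH}.
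\end{proof}

After permuting rows and columns, $H_j$ becomes a $k\times l$ array of independent Hankel matrices of equal size. It is natural to ask whether the sizes could be arbitrary. The answer is no.

\begin{prop}\label{mosaic}
For $i=1,\ldots,4$ let $e_i=7^{i-1}$, and let $Y_i$ be the Hankel matrix with three rows and entries $x_{i,0},\ldots,x_{i,2e_i}$. Put $Y=(Y_1|Y_2|Y_3|Y_4)$. Over no field is $I_3(Y)$ compatible with any $f$. In particular it is not a Knutson ideal.
\end{prop}

\begin{proof}
Suppose that it is. By Corollary \ref{base}(a) the same is true over a finitely generated subring. By Corollary \ref{base}(d) we may then work over an algebraically closed field $\KK$ of characteristic $p>0$. There $X=\Spec S/I_3(Y)$ is Frobenius split.

Let $V=\{(q,x):qY(x)=0\}$, where $q\in\PP^2$. This is the total space of a sum $V_1\oplus\cdots\oplus V_4$ of rank two bundles on $\PP^2$, with $\det V_i=\OO(1-2e_i)$. So $\dim V=10$. The map $V\to X$ is an isomorphism where $Y$ has rank $2$.

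The rest of $V$ has dimension at most $6$. Indeed, if $Y$ has rank one and $Y_i\ne0$ for some $i\geq2$, then $Y$ is determined by a point of $\PP^1$ and four scalars, and $q$ moves on a line. If $Y_2=Y_3=Y_4=0$, we are in $V_1$, of dimension $4$. Hence the splitting extends to $V$.

Put $m=p-1$. A splitting is a section of $\omega_V^{-m}$ \cite[\S1.3]{BK}. Its component of degree zero for the torus that scales the four summands is again a splitting. It is therefore a nonzero section of the bundle
$$\mathcal{G}=\bigotimes_{i=1}^4\Sym^{2m}V_i^\vee\otimes\OO\Big(m\big(7-2\textstyle\sum_ie_i\big)\Big)$$
on $\PP^2$. We will show that every section of $\mathcal{G}$ vanishes at $q_0=[0:1:0]$. This is a contradiction, because $\mathcal{G}$ is $GL_2$-equivariant and $q_0$ has a dense orbit in the space $\PP^2$ of binary quadrics.

Fix $c\in\KK^*$, and let $\Gamma$ be the line of the points $[cu:v:u]$. Define $p_0=0$, $p_1=1$ and $p_{j+1}=-vp_j-cu^2p_{j-1}$. For $e=e_i$, the forms
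$$x_{i,e+j}=u^{e-j}p_j,\qquad x_{i,e-j}=-c^{-j}x_{i,e+j}\qquad(0\le j\le e)$$
have degree $e-1$, have no common zero, and satisfy $qY_i=0$. So they define a subbundle $L_i\cong\OO(1-e_i)$ of $V_i|_\Gamma$, with quotient $\OO(-e_i)$.

Filter $\mathcal{G}|_\Gamma$ by the order of vanishing along $(L_1,\ldots,L_4)$. The $j$-th graded piece is a sum of line bundles of degree
$$2m\sum_i(e_i-1)+j+m\Big(7-2\sum_ie_i\Big)=j-m .$$
So every section vanishes to order at least $m$ along $(L_1,\ldots,L_4)$.

The fibre of $V_i$ at $q_0$ has coordinates $x_{i,0}$ and $x_{i,2e_i}$. Put $z_i=-x_{i,2e_i}/x_{i,0}$, so that $L_i$ is given by $z_i=c^{e_i}$. The value of a section at $q_0$ is a polynomial $g(z_1,\ldots,z_4)$ of degree at most $2m$ in each variable. It vanishes to order $m$ at $(c,c^7,c^{49},c^{343})$ for all $c\neq0$. Therefore
$$g\in(z_1^7-z_2,\ z_2^7-z_3,\ z_3^7-z_4)^m .$$
The lexicographic leading terms of the three generators form a regular sequence, so this ideal has initial ideal $(z_1^7,z_2^7,z_3^7)^m$. A nonzero $g$ would thus have degree at least $7m$ in $z_1,z_2,z_3$. That degree is at most $6m$, so $g=0$.
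\end{proof}

\begin{oss}
Theorem \ref{block} also applies to block Hankel matrices whose last block row and last block column are incomplete. So it covers arrays of Hankel matrices whose heights differ by at most one and whose widths differ by at most one. We have not determined which of the remaining arrays give Knutson ideals.
\end{oss}

\begin{thebibliography}{CMSV}
\bibitem[BV]{BV} F. Beukers, M. Vlasenko, \emph{Dwork crystals I}, Int. Math. Res. Not. (2021).
\bibitem[BB]{BB} A. Bj\"orner, F. Brenti, \emph{Combinatorics of Coxeter groups}, Springer, 2005.
\bibitem[BK]{BK} M. Brion, S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.
\bibitem[BMS]{BMS} N. Budur, M. Musta\c{t}\u{a}, M. Saito, \emph{Bernstein--Sato polynomials of arbitrary varieties}, Compos. Math. 142 (2006).
\bibitem[Co]{Co} A. Conca, \emph{Straightening law and powers of determinantal ideals of Hankel matrices}, Adv. Math. 138 (1998).
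\bibitem[CMSV]{CMSV} A. Conca, M. Mostafazadehfard, A. K. Singh, M. Varbaro, \emph{Hankel determinantal rings have rational singularities}, Adv. Math. 335 (2018).
\bibitem[CV]{CV} A. Conca, M. Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. 221 (2020).
\bibitem[ES]{ES} D. Eisenbud, F.-O. Schreyer, \emph{Relative Beilinson monad and direct image for families of coherent sheaves}, arXiv:math/0506391.
\bibitem[EH]{EH} B. Elek, D. Huang, \emph{A Gr\"obner basis for Kazhdan--Lusztig ideals of the flag variety of affine type A}, arXiv:1911.07760.
\bibitem[HW]{HW} N. Hara, K.-i. Watanabe, \emph{F-regular and F-pure rings vs. log terminal and log canonical singularities}, J. Algebraic Geom. 11 (2002).
\bibitem[HH]{HH} M. Hochster, C. Huneke, \emph{Tight closure and strong F-regularity}, M\'em. Soc. Math. France 38 (1989).
\bibitem[KS]{KS} M. Kalkbrener, B. Sturmfels, \emph{Initial complexes of prime ideals}, Adv. Math. 116 (1995).
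\bibitem[Kn]{Kn} A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.
\bibitem[KM]{KM} A. Knutson, E. Miller, \emph{Subword complexes in Coxeter groups}, Adv. Math. 184 (2004).
\bibitem[KV]{KV} M. Koley, M. Varbaro, \emph{Gr\"obner deformations and F-singularities}, Math. Nachr. 296 (2023).
\bibitem[LLV]{LLV} E. Larson, H. Larson, I. Vogt, \emph{Global Brill--Noether theory over the Hurwitz space}, arXiv:2008.10765.
\bibitem[Na]{Na} L. D. Nam, \emph{The determinantal ideals of extended Hankel matrices}, arXiv:1008.3843.
\bibitem[Sc]{Sc} K. Schwede, \emph{Centers of F-purity}, Math. Z. 265 (2010).
\bibitem[Se1]{Se1} L. Seccia, \emph{Knutson ideals and determinantal ideals of Hankel matrices}, J. Pure Appl. Algebra 225 (2021), arXiv:2003.14232.
\bibitem[Se2]{Se2} L. Seccia, \emph{Knutson ideals of generic matrices}, arXiv:2101.06496.
\bibitem[SZ]{SZ} J. Singh, N. P. Zade, \emph{Hankel determinantal ring have F-regular singularities}, arXiv:2608.17435.
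\bibitem[Ti]{Ti} A. Tiskin, \emph{Semi-local string comparison: algorithmic techniques and applications}, arXiv:0707.3619.
\end{thebibliography}
\end{document}
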